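\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tX}{\widetilde X}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Go}{\mathring{G}}
\newcommand{\cmo}{\mathrm{CMO}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Hardy space theory via one-scale wavelet estimates]{Hardy space
theory on product spaces of homogeneous type via one-scale wavelet
estimates}
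\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 42B35; Secondary 42B25, 42B30, 42C40, 43A85}

\keywords{Spaces of homogeneous type, wavelets, square functions,
Plancherel--P\'olya inequalities, test functions, product Hardy space,
duality}

\begin{abstract}
Han, Li and Ward built the Littlewood--Paley and Hardy space theory of a
product of spaces of homogeneous type on the wavelets of Auscher and
Hyt\"onen. We give a short proof of their Littlewood--Paley theorem and
of the Plancherel--P\'olya inequalities behind it. The proof works at one
scale at a time, in any number of parameters, and for every
$0<p<\infty$. It needs no almost-orthogonality estimate and inverts no
operator. The same one-scale lemma characterizes test functions by the
size of their wavelet coefficients. This gives the wavelet reproducing
formula without singular integrals, and a direct proof that $\cmo^p$ is
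the dual of $H^p$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the theory that Han, Li and Ward \cite{HLW} developed
on $\tX=X_1\times\dots\times X_n$, where each factor carries only a
quasi-metric and a doubling measure. Let $\psi_R$ be the tensor products
of the Auscher--Hyt\"onen wavelets \cite{AH}, indexed by dyadic
rectangles, and let $D_k$ be the projection onto the wavelets of scale
$k\in\Z^n$. The central theorem of \cite{HLW} compares the square functions
\[
 S(f)=\Big\{\sum_R|\ip{f}{\psi_R}|^2\frac{\chi_R}{\mu(R)}\Big\}^{1/2}
 \qquad\text{and}\qquad
 S_c(f)=\Big\{\sum_k|D_kf|^2\Big\}^{1/2}.
\]
Their $L^p$ quasi-norms are equivalent for
$p>\max_i\omega_i/(\omega_i+\eta_i)$, where $\omega_i$ is the upper
dimension of $X_i$ and $\eta_i$ is the H\"older exponent of its wavelets.
This persists when $|D_kf|$ is replaced by its supremum or infimum over
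small rectangles, and for $p>1$ both norms are equivalent to $\|f\|_p$
\cite[Theorems 4.3, 4.4, 4.8, 4.9]{HLW}.

We give a short proof of this theorem, which removes the lower bound on
$p$. We also prove the other two results that \cite{HLW} designates as
main results: the wavelet reproducing formula
\cite[Theorems 3.4, 3.11]{HLW} and the duality $(H^p)'=\cmo^p$
\cite[Theorem 5.3]{HLW}. No result of \cite{HLW} is used.

Let us recall the background. A \emph{space of homogeneous type}
$(X,d,\mu)$, in the sense of Coifman and Weiss \cite{CW}, has a symmetric
distance $d$ that vanishes exactly on the diagonal, and a measure $\mu$
for which the volumes $V(x,r):=\mu(B(x,r))$ are positive and finite. These
satisfy
\begin{equation}\label{eq:sht}
 d(x,y)\le A_0[d(x,z)+d(z,y)],\qquad
 V(x,\lambda r)\le C\lambda^{\omega}V(x,r)\quad(\lambda\ge1).
\end{equation}
Under further hypotheses on $d$ and $\mu$, the Littlewood--Paley theory
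goes back to David, Journ\'e and Semmes \cite{DJS}, the
Plancherel--P\'olya inequalities to Han \cite{H}, and the product Hardy
spaces to Han, Li and Lu \cite{HLL}. The wavelets of \cite{AH} made those
hypotheses unnecessary.

The proof in \cite{HLW} keeps the method of the earlier work. It derives
kernel and almost-orthogonality estimates for the $D_k$, discretizes
$\sum_kD_kD_k$, inverts the resulting operator by a Neumann series, and
then passes from one factor to two. The reproducing formula is obtained by
a Calder\'on--Zygmund argument with smooth cut-off functions. In one
parameter, \cite[Section 6]{HHLLYY} builds on this proof and adds an
argument for arbitrary distributions. Plancherel--P\'olya inequalities and
wavelet characterizations for general approximations of the identity are
obtained in \cite{WHHY,HWYY} through discrete Calder\'on formulae, and the
product theory is continued in \cite{HLPW,HYZ}.

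Those methods can compare two unrelated families of operators. Is so much
needed when $S$ and $S_c$ come from the same orthonormal basis? It is not:
$D_kf$ and the coefficients of scale $k$ determine each other, so
different scales never interact. Our approach has four steps.

\textbf{1. Sum the wavelets of one scale against a slowly varying
weight.} This is Lemma~\ref{lem:one}. It follows at once from the decay
and regularity of the wavelets, and it replaces all the kernel estimates.

\textbf{2. Read test functions from their coefficients.} The norm of a
test function is equivalent to a weighted supremum of its wavelet
coefficients, so the wavelet series converges unconditionally. The model
is the wavelet description of H\"older and two-microlocal spaces by Meyer
\cite{M} and Jaffard \cite{J}.

\textbf{3. Compare $D_kf$ with its coefficients in a weighted supremum
norm.} The two have equivalent norms, and the oscillation of $D_kf$ over
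small rectangles can be absorbed. The norm is Peetre's maximal function
\cite{P}. The absorption is the classical device for band-limited
functions; see \cite{P} and \cite[Appendix A]{FJ}. Here orthonormality
takes over the role of the compact spectrum.

\textbf{4. Dualize directly.} One inclusion is the level-set argument of
Chang and Fefferman \cite{CF}, used in this setting in \cite{HLL,HYZ}. The
other follows by restricting a functional to the test functions.

Besides the cubes and wavelets, we quote only standard tools: the
Mac\'{\i}as--Segovia quasi-metric, the Fefferman--Stein inequality and,
for $p>1$, H\"ormander's criterion and Khintchine's inequality. We do not
revisit the results of \cite{HLW} on VMO and interpolation. Two
conventions in the arXiv version of \cite{HLW}, whose numbering we follow,
need adjusting for the statements about distributions to be true.
Remarks~\ref{rem:def} and~\ref{rem:gamma} give the details and the
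counterexamples.

Section~\ref{sec:prelim} contains the preliminaries and the one-scale
lemma, and Section~\ref{sec:test} the reproducing formula. The main
results, Theorems~\ref{thm:LP} and~\ref{thm:PP}, are proved in
Section~\ref{sec:LP}. Duality is treated in Section~\ref{sec:dual}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\mu_i$ is Borel regular, balls are measurable, and
$\mu_i(X_i)=\infty$. On $\tX$ we write $\mu$ for the product measure and
$\omega$ for $\max_i\omega_i$. On a single factor we drop the index $i$.
Inequalities between vectors are read coordinatewise. Unless stated
otherwise, the constants in $\lesssim$ and $\sim$ depend only on the
spaces, the wavelets and the fixed exponents.

\subsection{Dyadic cubes and wavelets}

\begin{theorem}[{\cite[Theorem 2.2]{HK}, \cite[Theorem 7.1]{AH}}]
\label{thm:AH}
On $(X,d,\mu)$ there are nested sets
$\mathscr X^k\subset\mathscr X^{k+1}\subset X$, $k\in\Z$, and constants
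$\delta\in(0,1)$, $\eta\in(0,1]$ and $a,\nu,c,C>0$ with the following
properties.
\begin{enumerate}
\item[(i)] For each $k$ there is a countable partition $\cD_k$ of $X$ into
measurable \emph{cubes} $Q$, one for each \emph{center}
$y_Q\in\mathscr X^k$, with
$B(y_Q,c\delta^k)\subset Q\subset B(y_Q,C\delta^k)$.
\item[(ii)] Let $\cW_k:=\{I\in\cD_{k+1}:y_I\notin\mathscr X^k\}$. There is
an orthonormal basis $\{\psi_I:I\in\cW_k,\ k\in\Z\}$ of $L^2(X)$ consisting
of real functions with integral zero. With
$E_I(x):=C\mu(I)^{-1/2}\exp(-\nu(d(x,y_I)/\delta^k)^a)$, they satisfy
\[
 |\psi_I(x)|\le E_I(x),\qquad
 |\psi_I(x)-\psi_I(x')|\le\Big(\frac{d(x,x')}{\delta^k}\Big)^{\eta}E_I(x)
 \quad\text{if }d(x,x')\le\delta^k.
\]
\end{enumerate}
\end{theorem}

Thus, as in \cite{HYZ}, each wavelet is attached to the cube that has the
same center. For $k\in\Z^n$, let $\cD_k$ and $\cW_k$ consist of the
products of the corresponding cubes, and let $\cW:=\bigcup_k\cW_k$. For
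$R=I_1\times\dots\times I_n\in\cW$, put $y_R:=(y_{I_1},\dots,y_{I_n})$ and
$\psi_R:=\psi_{I_1}\otimes\dots\otimes\psi_{I_n}$. The $\psi_R$ form an
orthonormal basis of $L^2(\tX)$. For finite $\cF\subset\cW$ we write
$f_{\cF}:=\sum_{R\in\cF}\ip{f}{\psi_R}\psi_R$.

Let $\cM$ be the strong maximal operator, the supremum of averages over
products of balls containing the point. We take these balls with respect
to quasi-metrics $d_i'\sim d_i$ whose balls are open
\cite[Theorem 2]{MS}, so that the sets $\{\cM h>t\}$ are open. Applying
the Fefferman--Stein inequality \cite[Theorem 1.2]{GLY} in each variable
gives
\begin{equation}\label{eq:FS}
 \|(\cM h_j)_j\|_{L^s(\ell^q)}\lesssim\|(h_j)_j\|_{L^s(\ell^q)},
 \qquad 1<s,q<\infty.
\end{equation}

\subsection{The one-scale lemma}

Put
\[
 \Delta_k(x,y):=\prod_{i=1}^n\Big(1+\frac{d_i(x_i,y_i)}{\delta_i^{k_i}}\Big),
 \qquad
 \tau_k(x,x'):=\max_i\Big(\frac{d_i(x_i,x_i')}{\delta_i^{k_i}}\Big)^{\eta_i}.
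\]
Then $\Delta_k(x,z)\lesssim\Delta_k(x,y)\Delta_k(y,z)$. For $R\in\cW_k$,
doubling gives
\begin{gather}
 \prod_iV_i(x_i,\delta_i^{k_i})\lesssim\Delta_k(x,y_R)^{\omega}\mu(R),
 \label{eq:vol}\\
 \int\Delta_k(y,y_R)^{-\omega-1}\,d\mu(y)\lesssim\mu(R),\qquad
 \sum_{R\in\cW_k}\Delta_k(x,y_R)^{-\omega-1}\lesssim1.\label{eq:sum}
\end{gather}
Indeed, these factorize. On one factor, $B(y_I,2^j\delta^k)$ has measure
$\lesssim2^{j\omega}\mu(I)$, and $B(x,2^j\delta^k)$ contains
$\lesssim2^{j\omega}$ centers of the disjoint cubes of $\cW_k$.
Theorem~\ref{thm:AH}, applied one coordinate at a time, gives for every
$M>0$
\begin{equation}\label{eq:wav}
\begin{aligned}
 |\psi_R(x)|&\le C_M\,\mu(R)^{-1/2}\Delta_k(x,y_R)^{-M},\\
 |\psi_R(x)-\psi_R(x')|&\le C_M\,\tau_k(x,x')\,\mu(R)^{-1/2}
 \Delta_k(x,y_R)^{-M}\qquad\text{if }\tau_k(x,x')\le1.
\end{aligned}
\end{equation}

Call a measurable function $h>0$ \emph{$k$-moderate} if
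$h(y)\le A\Delta_k(x,y)^Kh(x)$ for all $x,y$. The basic example is
$\Delta_k(x,\cdot)^K$, for which $A$ does not depend on $k$ or $x$.

\begin{lemma}[One-scale estimates]\label{lem:one}
If $h$ is $k$-moderate, then, with constants depending on $A$ and $K$,
\begin{enumerate}
\item[(a)] $\int|\psi_R|\,h\,d\mu\lesssim\mu(R)^{1/2}h(y_R)$ for
$R\in\cW_k$;
\item[(b)] $\sum_{R\in\cW_k}\mu(R)^{1/2}h(y_R)\,|\psi_R(x)|\lesssim h(x)$;
\item[(c)] $\sum_{R\in\cW_k}\mu(R)^{1/2}h(y_R)\,|\psi_R(x)-\psi_R(x')|
\lesssim\tau_k(x,x')\,h(x)$ if $\tau_k(x,x')\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use \eqref{eq:wav} with $M=K+\omega+1$, and then \eqref{eq:sum}.
\end{proof}

\section{Test functions, distributions, and the reproducing formula}
\label{sec:test}

\subsection{Test functions and distributions}

On one factor, fix a point $x_0$ and exponents $0<\beta\le\eta$,
$\gamma>0$. Put
\[
 \rho(x):=1+d(x,x_0),\qquad \phi(t):=\frac{t^{-\gamma}}{V(x_0,t)},\qquad
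 w:=\phi(\rho).
\]
We have $\rho(x)\le A_0[\rho(y)+d(x,y)]$. In particular,
$\rho(x')\sim\rho(x)$ when $d(x,x')\le\rho(x)/(2A_0)$. By doubling,
\begin{equation}\label{eq:shell}
 \int_{2^j\le\rho<2^{j+1}}w^p\,d\mu\lesssim2^{-j\gamma p}V(x_0,2^j)^{1-p},
 \qquad j\ge0,\quad 0<p\le1.
\end{equation}
Let $\cL$ be the set of all functionals
\[
 f\mapsto\frac{f(x)}{w(x)}
 \qquad\text{and}\qquad
 f\mapsto\Big(\frac{\rho(x)}{d(x,x')}\Big)^{\beta}\,\frac{f(x)-f(x')}{w(x)},
 \quad 0<d(x,x')\le\frac{\rho(x)}{2A_0}.
\]
On $\tX$, the exponents $\beta,\gamma,\eta$ and the point $x_0$ have $n$
coordinates, and $w:=w_1\otimes\dots\otimes w_n$.

\begin{definition}[Test functions and distributions]
The space $G(\beta,\gamma)$ consists of the functions on $\tX$ that have
integral zero in each variable and satisfy
\[
 \|f\|_{G(\beta,\gamma)}:=\sup_{\lambda_i\in\cL_i}
 |(\lambda_1\otimes\dots\otimes\lambda_n)f|<\infty.
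\]
For $0<\beta,\gamma<\eta$, let $\Go(\beta,\gamma)$ be the closure of
$G(\eta,\eta)$ in $G(\beta,\gamma)$. A \emph{distribution} is an element
of its dual $\Go(\beta,\gamma)'$.
\end{definition}

For $n=1,2$, the spaces $G(\beta,\gamma)$ are those of
\cite[Definitions 3.1, 3.9]{HLW}, with equivalent norms. Test functions
are continuous and bounded by a multiple of $w\in L^1\cap L^\infty$. So
every $L^p$ function, $p\ge1$, defines a distribution.

The wavelets belong to $G(\eta,\gamma)$ for every $\gamma>0$. To see this,
work on one factor, fix $k$, and allow constants to depend on it. For
$I\in\cW_k$ and $d(x,x')\le\rho(x)/(2A_0)$, \eqref{eq:wav} gives
\[
 |\psi_I(x)|+\frac{|\psi_I(x)-\psi_I(x')|}{d(x,x')^\eta}
 \lesssim\mu(I)^{-1/2}\Big(\frac{\rho(y_I)}{\rho(x)}\Big)^{M};
\]
if $d(x,x')>\delta^k$, use the size bound at both points. Since
$w\gtrsim\rho^{-\gamma-\omega}$, the choice $M=1+\gamma+\omega$ gives
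$\|\psi_I\|_{G(\eta,\gamma)}\lesssim\mu(I)^{-1/2}\rho(y_I)^M$. Taking
tensor products and using \eqref{eq:vol}, we see that every bounded linear
functional $f$ on $G(\eta,\gamma)$ satisfies
\begin{equation}\label{eq:growth}
 \mu(R)^{-1/2}|\ip{f}{\psi_R}|\le C_{k,f}\,\Delta_k(x_0,y_R)^{K_0},
 \qquad R\in\cW_k,
\end{equation}
with $K_0:=1+\max_i\gamma_i+2\omega$.

\subsection{The wavelet reproducing formula}

On one factor, with $\ell=\delta^k$ and $I\in\cW_k$, define
\[
 h_k:=\Big(\frac{\ell}{\ell+\rho}\Big)^{\beta}\phi(\ell+\rho),\qquad
 m_I:=\mu(I)^{1/2}h_k(y_I).
\]
On $\tX$ put $m_R:=m_{I_1}\cdots m_{I_n}$. Since
$\ell+\rho(x)\le A_0\Delta_k(x,y)(\ell+\rho(y))$, the function $h_k$ is
$k$-moderate with exponent $\kappa:=\beta+\gamma+\omega$, uniformly in
$k$. Also,
\begin{equation}\label{eq:hk}
 h_k\le\min\{(\ell/\rho)^{\beta},(\rho/\ell)^{\gamma}\}\,w,
 \qquad\text{and hence}\qquad \sum_kh_k\lesssim w.
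\end{equation}

\begin{theorem}[Wavelet reproducing formula]\label{thm:rep}
Let $0<\beta,\gamma<\eta$. Every $f\in G(\beta,\gamma)$ satisfies
\begin{equation}\label{eq:char}
 \|f\|_{G(\beta,\gamma)}\sim\sup_{R\in\cW}\frac{|\ip{f}{\psi_R}|}{m_R}.
\end{equation}
The series $\sum_R\ip{f}{\psi_R}\psi_R$ converges to $f$ unconditionally
\begin{enumerate}
\item[(a)] in $\Go(\beta',\gamma')$, if $f\in G(\beta,\gamma)$,
$0<\beta'<\beta$ and $0<\gamma'<\gamma$;
\item[(b)] in $\Go(\beta,\gamma)$, if $f\in\Go(\beta,\gamma)$;
\item[(c)] in the weak-$*$ topology, if $f\in\Go(\beta,\gamma)'$.
\end{enumerate}
\end{theorem}

The proof rests on two estimates on a single factor, which we verify
afterwards.

\begin{lemma}\label{lem:two}
Let $n=1$ and $0<\beta,\gamma<\eta$. Then
\begin{enumerate}
\item[(i)] $|\ip{f}{\psi_I}|\lesssim m_I\|f\|_{G(\beta,\gamma)}$ for all
$f\in G(\beta,\gamma)$ and $I\in\cW$;
\item[(ii)] $\sum_{I\in\cW}m_I|\lambda\psi_I|\lesssim1$ for all
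$\lambda\in\cL$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
Let $f\in G(\beta,\gamma)$. If $\lambda'=\lambda_1\otimes\dots\otimes
\lambda_{n-1}$, then $\lambda'f$ is a test function of $x_n$ with norm at
most $\|f\|$. By (i), integrating $f$ against $\psi_{I_n}$ therefore gives
a test function of $n-1$ variables with norm $\lesssim m_{I_n}\|f\|$. By
induction, $|\ip{f}{\psi_R}|\lesssim m_R\|f\|$.

Conversely, let $A$ be the supremum in \eqref{eq:char}. Multiplying the
estimates (ii) gives
\[
 \sum_R|\ip{f}{\psi_R}|\,|(\lambda_1\otimes\dots\otimes\lambda_n)\psi_R|
 \lesssim A.
\]
So the wavelet series converges at every point, to a function $F$ with
$|(\lambda_1\otimes\dots\otimes\lambda_n)F|\lesssim A$. The series also
converges to $f$ in $L^2$. Both $F$ and $f$ are continuous, so $F=f$
everywhere. This proves \eqref{eq:char}.

For (a), let $m_R'$ be the weights for $(\beta',\gamma')$. By
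\eqref{eq:char}, for finite $\cF$,
\[
 \|f-f_{\cF}\|_{G(\beta',\gamma')}\lesssim
 \|f\|_{G(\beta,\gamma)}\sup_{R\notin\cF}\frac{m_R}{m_R'},
 \qquad
 \frac{m_I}{m_I'}=\Big(\frac{\ell}{\ell+\rho(y_I)}\Big)^{\beta-\beta'}
 (\ell+\rho(y_I))^{\gamma'-\gamma}.
\]
The last ratio is at most $1$. If it exceeds $\varepsilon>0$, then $\ell$
is bounded above and below and $\rho(y_I)$ is bounded, which leaves only
finitely many $I$. Hence only finitely many $R$ have
$m_R/m_R'>\varepsilon$, and (a) follows.

Applying (a) with exponents slightly larger than $(\beta,\gamma)$ gives
(b) for $f\in G(\eta,\eta)$. By \eqref{eq:char} the maps $f\mapsto f_{\cF}$
are uniformly bounded on $G(\beta,\gamma)$, so (b) extends to the closure.
Finally, (c) follows from (b), because
$\ip{f_{\cF}}{\varphi}=\ip{f}{\varphi_{\cF}}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
(i) Let $\|f\|_{G(\beta,\gamma)}=1$, $I\in\cW_k$, $z=y_I$ and
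$\Delta=\Delta_k$. Split $f=f_1+f_2$, where $f_1$ is the restriction of
$f$ to $\{\rho\le\ell\}$. We use the cancellation of $f$ for $f_1$, and
that of $\psi_I$ for $f_2$.

If $\ell<1$, then $f_1=0$. Otherwise, by \eqref{eq:wav}, \eqref{eq:shell}
and $\gamma<\eta$,
\begin{align*}
 |\ip{f_1}{\psi_I}|
 &=\Big|\int_{\rho\le\ell}f\,(\psi_I-\psi_I(x_0))\,d\mu
   -\psi_I(x_0)\int_{\rho>\ell}f\,d\mu\Big|\\
 &\lesssim\mu(I)^{-1/2}\Delta(x_0,z)^{-\omega-\kappa}
   \int w\,\min\{1,\rho/\ell\}^{\eta}\,d\mu
 \lesssim\mu(I)^{-1/2}\Delta(x_0,z)^{-\omega-\kappa}\ell^{-\gamma}.
\end{align*}
This is $\lesssim m_I$, since
$\ell^{-\gamma}\sim V(x_0,\ell)h_k(x_0)\lesssim
\Delta(x_0,z)^{\omega+\kappa}\mu(I)h_k(z)$ by \eqref{eq:vol}.

For $f_2$, we claim that
\begin{equation}\label{eq:f2}
 |f_2(x)-f_2(z)|\lesssim\Delta(x,z)^{\beta+\kappa}h_k(z),\qquad x\in X.
\end{equation}
Suppose first that $\rho(z)>2A_0(\ell+d(x,z))$. Then $\rho(x)$ and
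$\rho(z)$ both exceed $\ell$, so $f_2=f$ at both points. The left side is
at most $(d(x,z)/\rho(z))^\beta w(z)\sim(d(x,z)/\ell)^\beta h_k(z)$. In
the remaining case, $\rho(x)+\rho(z)\lesssim\ell\,\Delta(x,z)$. Since
$|f_2|\lesssim\phi(\ell+\rho)=(1+\rho/\ell)^\beta h_k$, the left side is
$\lesssim\Delta(x,z)^\beta(h_k(x)+h_k(z))$. This proves \eqref{eq:f2}. Now
$\ip{f_2}{\psi_I}=\int(f_2-f_2(z))\psi_I\,d\mu$, and
Lemma~\ref{lem:one}(a) bounds this by a multiple of $m_I$.

(ii) Lemma~\ref{lem:one}(b) and \eqref{eq:hk} give
$\sum_Im_I|\psi_I(x)|\lesssim w(x)$. Next let
$t=d(x,x')\le\rho(x)/(2A_0)$. Use Lemma~\ref{lem:one}(c) for the scales
with $\delta^k\ge t$, and Lemma~\ref{lem:one}(b) at both points for the
others. By \eqref{eq:hk} and $0<\beta<\eta$,
\[
 \sum_Im_I|\psi_I(x)-\psi_I(x')|
 \lesssim\sum_k\min\Big\{1,\frac{t}{\delta^k}\Big\}^{\eta}
 \Big(\frac{\delta^k}{\rho(x)}\Big)^{\beta}w(x)
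 \lesssim\Big(\frac{t}{\rho(x)}\Big)^{\beta}w(x).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:def}
Our $\Go(\beta,\gamma)$ is the one used in later work such as \cite{HWYY}.
The arXiv version of \cite{HLW} takes the closure of $G(\eta,\gamma)$
instead, and allows any $\gamma>0$ in some product statements. With that
choice, a nonzero functional can annihilate every wavelet. On $\R$, take a
Banach limit of $j^{1+\gamma}\varphi(j)$ as $j\to\infty$; it equals $1$ on
$\varphi(x)=x(1+x^2)^{-1-\gamma/2}$. So (c) would fail.

Nothing is lost by our choice. Theorems~\ref{thm:rep}(a), \ref{thm:LP}(a)
and~\ref{thm:PP} are stated so as to cover the larger classes.
Theorems~\ref{thm:LP}(b) and~\ref{thm:dual} hold for them, by the same
proofs, once functionals with equal wavelet coefficients are identified.
(If some $\gamma_i\ge\eta_i$, first embed $G(\beta,\gamma)$ in a test
space with smaller $\gamma_i$.)
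\end{remark}

\section{Square functions and Plancherel--P\'olya inequalities}
\label{sec:LP}

In this section $f$ is a bounded linear functional on $G(\eta,\gamma)$ for
some fixed $\gamma>0$. Every distribution, in our sense or in that of
\cite{HLW}, restricts to such a functional.

\begin{definition}[Square functions]
For $k\in\Z^n$ and $N\in\N^n$, put
\begin{align*}
 b_k&:=\sum_{R\in\cW_k}\frac{|\ip{f}{\psi_R}|}{\mu(R)^{1/2}}\,\chi_R,&
 D_kf&:=\sum_{R\in\cW_k}\ip{f}{\psi_R}\psi_R,\\
 u_k&:=\sum_{Q\in\cD_{k+N}}\Big(\inf_Q|D_kf|\Big)\chi_Q,&
 U_k&:=\sum_{Q\in\cD_{k+N}}\Big(\sup_Q|D_kf|\Big)\chi_Q.
\end{align*}
The square functions $S(f)$, $S_c(f)$, $S^N_{\inf}(f)$ and $S^N_{\sup}(f)$
are the pointwise $\ell^2(\Z^n)$ norms of $(b_k)$, $(D_kf)$, $(u_k)$ and
$(U_k)$, respectively.
\end{definition}

The series for $D_kf$ converges absolutely, by \eqref{eq:growth} and
Lemma~\ref{lem:one}(b). The rectangles of $\cW_k$ are disjoint, so $S(f)$
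is the function defined in the Introduction.

\begin{theorem}[Littlewood--Paley theory]\label{thm:LP}
\leavevmode
\begin{enumerate}
\item[(a)] If $0<p<\infty$, then $\|S(f)\|_p\sim\|S_c(f)\|_p$.
\item[(b)] If $1<p<\infty$, then a distribution $f$ belongs to $L^p(\tX)$
if and only if $S(f)$ does, and
$\|S(f)\|_p\sim\|S_c(f)\|_p\sim\|f\|_p$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Plancherel--P\'olya inequalities]\label{thm:PP}
Let $0<p<\infty$. For every $N\in\N^n$,
\[
 \|S^N_{\sup}(f)\|_p\lesssim\|S(f)\|_p.
\]
There is an $N_0$, independent of $f$, such that whenever
$\min_iN_i\ge N_0$,
\[
 \|S(f)\|_p\le C_N\|S^N_{\inf}(f)\|_p.
\]
\end{theorem}

Since $S^N_{\inf}(f)\le S_c(f)\le S^N_{\sup}(f)$, Theorem~\ref{thm:LP}(a)
follows from Theorem~\ref{thm:PP}. We prove the latter first.

\begin{proof}[Proof of Theorem~\ref{thm:PP}]
Fix $0<r<\min\{p,2\}$ and put $K:=\max\{K_0,\omega/r\}$. We show that, for
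every $k$,
\begin{equation}\label{eq:goal}
 U_k^r\lesssim\cM(b_k^r),\qquad\text{and}\qquad
 b_k^r\le C_N\,\cM(u_k^r)\quad\text{if $\min_iN_i\ge N_0$}.
\end{equation}
The theorem then follows from \eqref{eq:FS} with $s=p/r$ and $q=2/r$.

Fix $k$ and $x$. Write $g=D_kf$, $b=b_k$, $u=u_k$ and
\[
 W(y):=\Delta_k(x,y)^K,\qquad [h]:=\sup_y\frac{|h(y)|}{W(y)}.
\]
The weight $W$ is $k$-moderate, and $W(x)=1$. By \eqref{eq:growth},
$[b]<\infty$.

\smallskip
\emph{Step 1: $[g]\sim[b]$.} For $R\in\cW_k$ we have
$|\ip{f}{\psi_R}|\le[b]\,\mu(R)^{1/2}W(y_R)$. So Lemma~\ref{lem:one}(b)
shows that the series for $g$ is dominated by $C[b]W$, and
$[g]\lesssim[b]$. By dominated convergence and orthonormality,
$\ip{f}{\psi_R}=\int g\psi_R\,d\mu$. Lemma~\ref{lem:one}(a) now gives
$|\ip{f}{\psi_R}|\lesssim[g]\,\mu(R)^{1/2}W(y_R)$. As $W\sim W(y_R)$ on
$R$, this says that $[b]\lesssim[g]$.

\smallskip
\emph{Step 2: $[b]\lesssim[u]$ for large $N$.} Put
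$\varepsilon_N:=\max_i\delta_i^{N_i\eta_i}$. If $y$ and $y'$ lie in the
same $Q\in\cD_{k+N}$, then $\tau_k(y,y')\le C\varepsilon_N$, which is at
most $1$ for large $N$. By Lemma~\ref{lem:one}(c),
\[
 |g(y)|\le|g(y')|+C\varepsilon_N[b]\,W(y).
\]
Take the infimum over $y'\in Q$, divide by $W(y)$, and use Step~1:
\[
 [b]\le C[g]\le C[u]+C'\varepsilon_N[b].
\]
Here $C$ and $C'$ do not depend on $N$, $k$, $x$ or $f$. Choose $N_0$ so
that $C'\varepsilon_N\le1/2$ whenever $\min_iN_i\ge N_0$. Since
$[b]<\infty$, we get $[b]\le2C[u]$.

\smallskip
\emph{Step 3: step functions.} Let $h\ge0$ be constant on each
$Q\in\cD_{k+N}$, and let $y\in Q$. Both $x$ and $Q$ lie in a product of
balls with radii $\sim\delta_i^{k_i}+d_i(x_i,y_i)$. Its measure is at most
$C_N\Delta_k(x,y)^\omega\mu(Q)\le C_NW(y)^r\mu(Q)$. Therefore
\[
 h(y)^r=\frac1{\mu(Q)}\int_Qh^r\,d\mu\le C_NW(y)^r\cM(h^r)(x),
 \qquad\text{that is,}\qquad [h]^r\le C_N\cM(h^r)(x).
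\]
This applies to $u$, and also to $b$ with $N=(1,\dots,1)$.

\smallskip
Finally, $W\lesssim1$ on the rectangle of $\cD_{k+N}$ containing $x$.
Hence $U_k(x)\lesssim[g]\lesssim[b]$ by Step~1, while
$b(x)\le[b]\lesssim[u]$ by Step~2. Step~3 turns these two bounds into
\eqref{eq:goal}.
\end{proof}

Part (b) of Theorem~\ref{thm:LP} is the usual randomization argument. It
uses the next lemma, which is contained in \cite[Corollary 10.4]{AH}. We
include a proof, since Lemma~\ref{lem:one} makes it short.

\begin{lemma}\label{lem:signs}
Let $n=1$ and $1<p<\infty$. The operators
$T=\sum_{I\in\cF}\pm\ip{\cdot}{\psi_I}\psi_I$, with $\cF$ finite and
arbitrary signs, are uniformly bounded on $L^p(X)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:LP}(b)]
By Lemma~\ref{lem:signs} and Fubini's theorem, the tensor products
$T_1\otimes\dots\otimes T_n$ are uniformly bounded on $L^p(\tX)$. Let $h$
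be a finite linear combination of wavelets. For signs $\epsilon^i_j=\pm1$,
put $h^\epsilon:=\sum_k\epsilon^1_{k_1}\cdots\epsilon^n_{k_n}D_kh$. Each
of $h$ and $h^\epsilon$ is the image of the other under such a tensor
product, so $\|h^\epsilon\|_p\sim\|h\|_p$. The multiple Khintchine
inequality \cite[Appendix D]{S} states that, for independent random signs,
$\mathbb E|h^\epsilon(x)|^p\sim S_c(h)(x)^p$. Together with part (a), this
gives
\begin{equation}\label{eq:finite}
 \|h\|_p\sim\|S_c(h)\|_p\sim\|S(h)\|_p.
\end{equation}

Let $\cF_j$ be finite product sets increasing to $\cW$, and put
$f_j:=f_{\cF_j}$. The maps $f\mapsto f_j$ are uniformly bounded on each
$L^q$, $1<q<\infty$, and converge to the identity on $L^2$. By H\"older's
inequality, $f_j\to f$ in $L^p$ for $f\in L^1\cap L^\infty$, and by
density for all $f\in L^p$. Thus \eqref{eq:finite} and monotone
convergence give $\|f\|_p\sim\|S(f)\|_p$ for $f\in L^p$.

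Conversely, let $f$ be a distribution with $S(f)\in L^p$. By
\eqref{eq:finite} and dominated convergence, $(f_j)$ is Cauchy in $L^p$.
Its limit is $f$, by Theorem~\ref{thm:rep}(c).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:signs}]
The operator $T$ is a self-adjoint contraction on $L^2$, with kernel
$T(x,y)$ in $L^2(X\times X)$. By H\"ormander's criterion
\cite[Chapter III, Th\'eor\`eme 2.4]{CW} and duality, it suffices to bound
\[
 \int_{d(x,y)>2A_0t}|T(x,y)-T(x,y')|\,d\mu(x),\qquad t:=d(y,y')>0,
\]
uniformly. Consider the contribution of one scale $\ell=\delta^k$. If
$\ell\ge t$, it is $\lesssim(t/\ell)^\eta$, by Lemma~\ref{lem:one}(a),(c)
with $h=1$. If $\ell<t$, note that $d(x,y)>t$ and $d(x,y')>t$ on the
domain of integration. For $z=y$ or $z=y'$, Lemma~\ref{lem:one}(a),(b)
with $h=\Delta_k(z,\cdot)$ give
\[
 \sum_{I\in\cW_k}|\psi_I(z)|\int_{d(x,z)>t}|\psi_I(x)|\,d\mu(x)
 \le\frac{\ell}{t}\sum_{I\in\cW_k}|\psi_I(z)|\int|\psi_I|\,h\,d\mu
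 \lesssim\frac{\ell}{t}.
\]
Both bounds sum geometrically in $k$.
\end{proof}

\section{Product $H^p$, $\cmo^p$, and duality}\label{sec:dual}

Let $\max_i\omega_i/(\omega_i+\eta_i)<p\le1$. This is exactly the range of
$p\le1$ in which we can fix exponents with
\begin{equation}\label{eq:range}
 0<\beta_i<\eta_i,\qquad \omega_i(1/p-1)<\gamma_i<\eta_i.
\end{equation}
Write $\Go=\Go(\beta,\gamma)$.

\begin{definition}[Hardy and Carleson measure spaces]
The space $H^p(\tX)$ consists of the $f\in\Go'$ with
$\|f\|_{H^p}:=\|S(f)\|_p<\infty$. The space $\cmo^p(\tX)$ consists of the
$g\in\Go'$ with
\[
 \cC_p(g):=\sup_{\Omega}\Big\{\mu(\Omega)^{1-2/p}
 \sum_{R\in\cW,\ R\subset\Omega}|\ip{g}{\psi_R}|^2\Big\}^{1/2}<\infty,
\]
where $\Omega$ ranges over the nonempty open sets of finite measure. One
sets $\mathrm{BMO}:=\cmo^1$.
\end{definition}

\begin{theorem}[Duality]\label{thm:dual}
For $g\in\cmo^p(\tX)$, the series
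$\Lambda_g(f):=\sum_R\ip{f}{\psi_R}\ip{g}{\psi_R}$ converges absolutely on
$H^p(\tX)$, and equals $\ip{g}{f}$ when $f\in\Go$. The map
$g\mapsto\Lambda_g$ is a bijection of $\cmo^p(\tX)$ onto $H^p(\tX)'$, and
$\|\Lambda_g\|\sim\cC_p(g)$. In particular, $(H^1)'=\mathrm{BMO}$.
\end{theorem}

\begin{proof}
First, $\Go$ embeds continuously in $H^p$. Indeed, by \eqref{eq:char},
\eqref{eq:hk} and the fact that $h_k(y_I)\sim h_k$ on $I\in\cW_k$,
\[
 S(\varphi)\lesssim\|\varphi\|_{G(\beta,\gamma)}
 \Big\{\sum_Rm_R^2\frac{\chi_R}{\mu(R)}\Big\}^{1/2}
 \lesssim\|\varphi\|_{G(\beta,\gamma)}\,w,
\]
and $w\in L^p$ by \eqref{eq:shell}, \eqref{eq:sht} and \eqref{eq:range}.

Now let $f\in H^p$ and $g\in\cmo^p$, with coefficients $s_R$ and $t_R$.
For $j\in\Z$ put $\Omega_j:=\{S(f)>2^j\}$ and
\[
 \mathcal R_j:=\{R\in\cW:\ \mu(R\cap\Omega_j)>\tfrac12\mu(R)\ge
 \mu(R\cap\Omega_{j+1})\}.
\]
Every $R$ with $s_R\ne0$ belongs to exactly one $\mathcal R_j$. For a
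small fixed $c>0$, the open set $O_j:=\{\cM\chi_{\Omega_j}>c\}$ contains
every $R\in\mathcal R_j$. Also $\mu(O_j)\lesssim\mu(\Omega_j)$, since
$\cM$ is bounded on $L^2$. Hence
\[
 \sum_{R\in\mathcal R_j}|s_R|^2\le2\int_{O_j\setminus\Omega_{j+1}}S(f)^2\,d\mu
 \lesssim4^j\mu(\Omega_j),\qquad
 \sum_{R\in\mathcal R_j}|t_R|^2\lesssim\cC_p(g)^2\mu(\Omega_j)^{2/p-1}.
\]
By the Cauchy--Schwarz inequality and $p\le1$,
\begin{equation}\label{eq:pair}
 \sum_R|s_Rt_R|\lesssim\cC_p(g)\sum_j2^j\mu(\Omega_j)^{1/p}
 \le\cC_p(g)\Big\{\sum_j2^{jp}\mu(\Omega_j)\Big\}^{1/p}
 \lesssim\cC_p(g)\|f\|_{H^p}.
\end{equation}
So $\|\Lambda_g\|\lesssim\cC_p(g)$. By Theorem~\ref{thm:rep}(b),
$\Lambda_g$ agrees with $g$ on $\Go$. In particular, $g\mapsto\Lambda_g$
is injective.

Conversely, let $\Lambda\in(H^p)'$. Its restriction $g$ to $\Go$ is a
distribution, with coefficients $t_R=\Lambda(\psi_R)$. Let $\cF\subset\cW$
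be a finite family of rectangles contained in $\Omega$, and put
$h:=\sum_{R\in\cF}\overline{t_R}\,\psi_R$. Since $S(h)$ vanishes outside
$\Omega$, H\"older's inequality gives
\[
 \sum_{R\in\cF}|t_R|^2=\Lambda(h)\le\|\Lambda\|\,\|S(h)\|_p
 \le\|\Lambda\|\,\mu(\Omega)^{1/p-1/2}\Big\{\sum_{R\in\cF}|t_R|^2\Big\}^{1/2}.
\]
Thus $\cC_p(g)\le\|\Lambda\|$. The functionals $\Lambda$ and $\Lambda_g$
agree on finite linear combinations of wavelets. These are dense in $H^p$,
because $\|S(f-f_{\cF})\|_p\to0$ as $\cF$ increases to $\cW$, by dominated
convergence. Hence $\Lambda=\Lambda_g$.
\end{proof}

\begin{remark}\label{rem:gamma}
The lower bound on $\gamma_i$ in \eqref{eq:range} is vacuous for $p=1$. It
is not written in \cite{HLW}, although the proof there also uses
$\Go\subset H^p$, and it cannot be dropped. On $\R$, suppose that
$\gamma\le1/p-1$. For each $j\ge1$ choose $I_j\in\cW_{-j}$ with
$\rho(y_{I_j})\lesssim\delta^{-j}$. Put $t_{I_j}:=\mu(I_j)^{1/p-1/2}$, and
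$t_I:=0$ for all other $I$. This sequence satisfies the Carleson
condition, so by the proof of \eqref{eq:pair} it defines a bounded
functional on $H^p$. But
$\sum_jt_{I_j}m_{I_j}\sim\sum_j\delta^{-j(1/p-1-\gamma)}=\infty$, whereas
\eqref{eq:char} gives $\sum_I|\ip{g}{\psi_I}|\,m_I<\infty$ for every
distribution $g$. So no distribution represents this functional.
\end{remark}

\end{document}
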